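\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\So}{\operatorname{So}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sinks, Sources, and Elementary Coefficients\\ of Claw-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gebhard and Sagan proved that the top elementary coefficient of the chromatic symmetric function in noncommuting variables counts acyclic orientations with a given unique sink. We show that the whole expansion counts acyclic orientations with any prescribed sinks and sources. For claw-free graphs we extend their theorem to a positive formula for a larger family of coefficients, and we prove that the range of positivity is best possible. In particular, the coefficient of $e_\lambda$ in the chromatic symmetric function is nonnegative for all claw-free graphs if and only if $\lambda_2\le 2$, which answers a question of Kravitz. We also prove that the joint distribution of sinks and sources is $\gamma$-positive for claw-free graphs without isolated vertices.
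\end{abstract}

\section{Sinks and Elementary Coefficients}

Our starting point is a theorem of Gebhard and Sagan~\cite{GS} which finds the number of acyclic orientations with a given unique sink among the coefficients of a symmetric function. We will ask what the other coefficients count. Some notation must come first.

All graphs are finite and simple. Let $G$ have vertex set $V=[d]=\{1,\dots,d\}$. For $U\subseteq V$, the subgraphs induced on $U$ and on its complement are $G[U]$ and $G-U$. The set $U$ is \emph{stable} if $G[U]$ has no edges. Let $\cA(G)$ be the set of acyclic orientations of $G$. For $D\in\cA(G)$, let $\Si D$ be the set of \emph{sinks} (vertices of out-degree zero) and $\So D$ the set of \emph{sources} (vertices of in-degree zero). Let $\cA(G,v_0)$ consist of those $D$ with $\Si D=\{v_0\}$. If $\chi_G$ is the chromatic polynomial, then theorems of Stanley~\cite{St73} and of Greene and Zaslavsky~\cite{GZ} give
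\begin{equation}\label{chi}
|\cA(G)|=(-1)^d\chi_G(-1),\qquad |\cA(G,v_0)|=(-1)^{d-1}\chi_G'(0).
\end{equation}
We write $g(G)$ for the second number. It does not depend on $v_0$, and it is zero when $G$ is disconnected.

In noncommuting variables $x_1,x_2,\dots$, put
\[
Y_G=\sum_\kappa x_{\kappa(1)}\cdots x_{\kappa(d)},
\]
summed over the proper colorings of $G$ by positive integers. For a set partition $\pi$ of $V$, let $K_\pi$ be the disjoint union of complete graphs on its blocks. The \emph{elementary} function $e_\pi$ equals $Y_{K_\pi}$, and there is a unique expansion $Y_G=\sum_\pi c_\pi(G)e_\pi$; see~\cite{GS,GS2}. When the variables commute, $Y_G$ becomes Stanley's function~\cite{St95}
\[
X_G=\sum_{\lambda\vdash d}c_\lambda(G)e_\lambda .
\]
Here $c_\lambda$ is $\prod_i\lambda_i!$ times the sum of the $c_\pi$ for which $\pi$ has block sizes $\lambda$. Missing parts of an integer partition are taken to be zero, and $\lambda'$ is the conjugate of $\lambda$.

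\begin{theorem}[Gebhard--Sagan]\label{gs}
For every vertex $v_0$ we have $|\cA(G,v_0)|=(d-1)!\,c_{[d]}(G)$.
\end{theorem}

To keep the vertex $v_0$ in view, define for $m\ge1$ and $\mu\vdash d-m$ the \emph{rooted coefficient}
\[
c_{m,\mu}(G,v_0)=(m-1)!\prod_i\mu_i!\;\sum_\pi c_\pi(G).
\]
The sum is over those $\pi$ in which the block of $v_0$ has size $m$ and the other blocks have sizes $\mu$. Up to normalization, these are the coefficients studied in~\cite{GS2,AWW}. Theorem~\ref{gs} says that $c_{d,\emptyset}(G,v_0)=|\cA(G,v_0)|$. If $\lambda$ is $\mu$ with a part $m$ adjoined, and $n_m(\lambda)$ is the multiplicity of $m$ in $\lambda$, then the definitions give
\begin{equation}\label{unroot}
\sum_{v_0\in V}c_{m,\mu}(G,v_0)=n_m(\lambda)\,c_\lambda(G).
\end{equation}

A coefficient can count something only if it is never negative. For arbitrary graphs, Kravitz~\cite{Kr} recently found all such coefficients of $X_G$.

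\begin{theorem}[Kravitz]
We have $c_\lambda(G)\ge0$ for every graph $G$ if and only if $\lambda_2\le1$.
\end{theorem}

He also expressed these hook coefficients as weighted counts of the sets $\cA(G,v_0)$. He then asked what happens for \emph{claw-free} graphs, those with no induced $K_{1,3}$. On smaller classes there are no negative coefficients at all. Hikita~\cite{Hi} proved this for claw-free incomparability graphs. Prabha and Pattekar~\cite{PP}, using a theorem of Vailaya~\cite{Va}, have extended it to claw-free graphs with no induced \emph{net} (a triangle with a pendant edge at each vertex). Our main result answers Kravitz's question, both for $X_G$ and for the rooted coefficients of $Y_G$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] We have $c_{m,\mu}(G,v_0)\ge0$ for every claw-free graph $G$ and every vertex $v_0$ if and only if $\mu_1\le\min\{m,2\}$.
\item[(b)] We have $c_\lambda(G)\ge0$ for every claw-free graph $G$ if and only if $\lambda_2\le2$.
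\end{enumerate}
\end{theorem}

Positivity comes from an explicit sum over acyclic orientations, Theorem~\ref{fence}, whose constant term is the identity of Theorem~\ref{gs}. We prove it in Section~\ref{secfence}. The examples that show sharpness are in Section~\ref{secneg}.

Theorem~\ref{gs} also has relatives in which several coefficients are added together. Stanley's Sink Theorem~\cite[Theorem 3.3]{St95} states that the sum of the $c_\lambda(G)$ with $\lambda'_1=p$ is the number of acyclic orientations with $p$ sinks. Aliniaeifard, Wang and van Willigenburg~\cite{AWW} refined it to the rooted coefficients. Hwang, Jung, Lee, Oh and Yu~\cite{HJLOY} derived it from a polynomial that records the set of sinks. In the next section we will extend Theorem~\ref{gs}, for all graphs, to arbitrary sets of sinks and of sources.

It will follow that prescribing both $\lambda'_1$ and $\lambda_2'$ gives the same information as counting sinks and sources together. Crew and Zhang~\cite{CZ} conjectured a formula, for vertex-weighted graphs, that would interpret these two-column sums in the claw-free case. We do not treat their weighted conjecture. In the last section we give a formula of our own for the claw-free sums, with only nonnegative terms. It yields the following.

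\begin{theorem}\label{gamma}
Let $G$ be claw-free.
\begin{enumerate}
\item[(a)] If $G$ has no isolated vertices, then $\sum_{D\in\cA(G)}t^{|\Si D|}s^{|\So D|}$ is a polynomial in $s+t$ and $st$ with nonnegative integer coefficients.
\item[(b)] For all $p$ and $q$, the sum of the $c_\lambda(G)$ with $\lambda'_1=p$ and $\lambda'_2=q$ is nonnegative.
\end{enumerate}
\end{theorem}

None of our proofs depends on~\cite{Hi,Kr,PP,Va}.

\section{Sinks and Sources}

We begin with a device that will take the place of deletion and contraction. Let $f$ be a function on the graphs with a fixed vertex set $V$, with values in a commutative $\mathbb{Q}$-algebra. Call $f$ \emph{linear} if there is a function $h$, not depending on $G$, such that $f(G)=\sum_\rho h(\rho)$, where $\rho$ runs over the partitions of $V$ into stable sets of $G$.

\begin{lemma}\label{lin}
\begin{enumerate}
\item[(a)] If $f$ is linear, then $f(G)=\sum_\pi c_\pi(G)f(K_\pi)$.
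\item[(b)] Linear combinations of linear functions are linear. If $V=V_1\uplus V_2$ and $f_1,f_2$ are linear, then so is $f_1(G[V_1])f_2(G[V_2])$.
\item[(c)] The functions $X_G$, $|\cA(G)|$, $g(G)$, and the indicator that $V$ is stable are linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_\rho$ be the sum of the words $x_{i_1}\cdots x_{i_d}$ in which $i_u=i_v$ exactly when $u$ and $v$ share a block of $\rho$. The $m_\rho$ are linearly independent, and $Y_G=\sum_\rho m_\rho$ over the partitions into stable sets. So the linear map $m_\rho\mapsto h(\rho)$ sends $Y_G$ to $f(G)$ and $e_\pi$ to $f(K_\pi)$. This proves (a).

For the product in (b), set $h(\rho_1\cup\rho_2)=h_1(\rho_1)h_2(\rho_2)$, and set $h(\rho)=0$ if some block of $\rho$ meets both $V_1$ and $V_2$.

Finally, $X_G$ and $\chi_G$ are images of $Y_G$ under linear maps, so~\eqref{chi} gives the first three claims in (c). For the last, let $h$ be the indicator of the one-block partition.
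\end{proof}

Take commuting variables $s_v,t_v$ for $v\in V$. In an orientation $D$, give a vertex $v$ the weight $t_v$ if it is a sink but not a source, $s_v$ if it is a source but not a sink, $s_v+t_v-1$ if it is isolated, and $1$ otherwise. Let $\wt D$ be the product of these weights. For a nonempty set $B\subseteq V$, put
\[
\wt B=\begin{cases}
s_v+t_v-1&\text{if }B=\{v\},\\[2pt]
(|B|-2)!\displaystyle\sum_{u,v\in B,\ u\ne v}t_us_v&\text{if }|B|\ge2.
\end{cases}
\]

\begin{theorem}\label{ss}
For every graph $G$,
\[
\sum_{D\in\cA(G)}\wt D=\sum_\pi c_\pi(G)\prod_{B\in\pi}\wt B .
\]
\end{theorem}

\begin{proof}
The weight of $v$ is $1$, plus $t_v-1$ if $v$ is a sink, plus $s_v-1$ if $v$ is a source. Expanding the product amounts to choosing disjoint sets $P\subseteq\Si D$ and $Q\subseteq\So D$. Both sets are stable. Conversely, given disjoint stable sets $P$ and $Q$, each acyclic orientation of $G-P-Q$ extends in exactly one way to such a $D$. Hence
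\begin{equation}\label{ie}
\sum_{D\in\cA(G)}\wt D=\sum_{P,Q}\ \prod_{v\in P}(t_v-1)\prod_{v\in Q}(s_v-1)\;|\cA(G-P-Q)|,
\end{equation}
summed over disjoint stable sets. By Lemma~\ref{lin} this is a linear function of $G$, so it is enough to evaluate it on $K_\pi$. The acyclic orientations of a complete graph on $B$ are the total orders of $B$, and their weights add up to $\wt B$.
\end{proof}

The inclusion-exclusion in~\eqref{ie} is a classical idea; see Gessel~\cite{Ge} and, for its use with chromatic functions,~\cite{BN,HJLOY}. Putting every $s_v=1$ gives the next result, in which the case $S=\{v_0\}$ is Theorem~\ref{gs}.

\begin{corollary}\label{sinkset}
For every $S\subseteq V$, the number of acyclic orientations whose set of sinks is $S$ equals
\[
\sum_\pi c_\pi(G)\prod_{B\in\pi}(|B|-1)!,
\]
summed over the $\pi$ in which each block contains exactly one element of $S$.
\end{corollary}

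For example, the path with edges $12$ and $23$ has $Y_G=\frac12(e_{12/3}-e_{13/2}+e_{1/23}+e_{123})$. The corollary gives $\frac12+\frac12=1$ for $S=\{1,3\}$ and $-\frac12+\frac12=0$ for $S=\{1,2\}$.

Now let $F_G(s,t)$ be the sum in Theorem~\ref{ss} with all $s_v=s$ and $t_v=t$. Then $\wt B=|B|!\,st$ for $|B|\ge2$, and we obtain a two-variable form of the Sink Theorem.

\begin{corollary}\label{twocol}
For every graph $G$,
\[
F_G(s,t)=\sum_\lambda c_\lambda(G)\,(s+t-1)^{\lambda'_1-\lambda'_2}(st)^{\lambda'_2}.
\]
If $G$ has no isolated vertices, this equals $\sum_{D\in\cA(G)}t^{|\Si D|}s^{|\So D|}$.
\end{corollary}

We will also need a rule for a disjoint union $G=G_0\uplus G_1$ with $v_0$ in $G_0$. Rooted coefficients do not depend on the labeling, so list the vertices of $G_0$ first. Then $Y_G=Y_{G_0}Y_{G_1}$, and the $e_\pi$ multiply in the same way. Therefore
\begin{equation}\label{union}
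c_{m,\mu}(G,v_0)=\sum c_{m,\mu^0}(G_0,v_0)\,c_{\mu^1}(G_1),
\end{equation}
summed over the pairs of partitions $\mu^0,\mu^1$ whose parts together form $\mu$.

\section{Fences}\label{secfence}

In a claw-free graph, a bipartite induced subgraph has maximum degree at most two. So its components are paths, possibly with one vertex, and even cycles. Exchanging the colors on such a component is a standard tool for these graphs; see~\cite{St98} and, for unit interval graphs,~\cite{Hw}. We will apply it to the top two levels of an acyclic orientation.

Let $a,b$ be variables and set
\[
\alpha=1+a,\qquad\beta=1+a+b.
\]
We collect the coefficients of interest in the polynomials
\[
T_m=T_m(G,v_0)=\sum_{i+2j=d-m}c_{m,(2^j,1^i)}(G,v_0)\,a^ib^j,\qquad T=\sum_{m\ge3}T_m .
\]
Different values of $m$ involve different monomials.

Suppose that $G$ is connected and claw-free with $d\ge2$, and let $H=G-v_0$. For $D\in\cA(H)$, let $L_1$ be the set of sources of $D$, and let $L_2$ be the set of sources of $D-L_1$. The components of $G[L_1\cup L_2]$ are the \emph{fences} of $D$. A sink of $D$ is \emph{stray} if it is not adjacent to $v_0$. No stray sink lies in $L_1$, since it would be isolated in $G$. Define
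\[
\cB(G,v_0)=\{D\in\cA(H):\text{every stray sink of $D$ lies in }L_2\}.
\]
By directing the edges at $v_0$ towards $v_0$, we identify the orientations without stray sinks with $\cA(G,v_0)$. A stray sink in $L_2$ has all its neighbors in $L_1$, and so has degree at most two. Thus $\cB(G,v_0)=\cA(G,v_0)$ whenever $G$ has minimum degree at least three.

Consider a fence $C$ with $p$ vertices in $L_1$ and $q$ vertices in $L_2$, so that $|p-q|\le1$. Suppose that $k$ of the latter are stray sinks, and put $r=q-k$. The \emph{weight} of $C$ is
\[
\omega(C)=\begin{cases}
\alpha\, b^k\beta^r&\text{if }p=q+1,\\
b^k\beta^r&\text{if }p=q,\\
b^k\displaystyle\sum_{i=1}^{r-1}\beta^ib^{r-1-i}&\text{if }p=q-1.
\end{cases}
\]
Let $\omega(D)$ be the product of the weights of the fences of $D$. Call $D$ \emph{degenerate} if every vertex of $L_2$ is a stray sink. If $D$ is not degenerate, then some fence has $r\ge1$. In that case $\omega(D)/\beta$ is a polynomial in $a$ and $b$ with nonnegative integer coefficients.

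\begin{theorem}\label{fence}
Let $G$ be connected and claw-free with $d\ge2$, and let $v_0$ be any vertex. Then
\[
T(G,v_0)=\delta+\sum_D\frac{\omega(D)}{\beta},
\]
summed over the nondegenerate $D\in\cB(G,v_0)$. Here $\delta=b^{(d-3)/2}$ if $G$ is a path with $d$ odd and $v_0$ lies in its smaller color class, and $\delta=0$ otherwise.
\end{theorem}

If $G$ is not bipartite, we will see that no orientation is degenerate. Setting $b=0$ then leaves $\sum(1+a)^{|\So D|-1}$ over $\cA(G,v_0)$, which is Kravitz's formula for hooks. Setting $a=0$ as well leaves Theorem~\ref{gs}.

To illustrate, let $G$ be the five-cycle, so that $H$ is a path $1,2,3,4$. Up to reflection, $\cB(G,v_0)$ consists of
\[
1\leftarrow2\leftarrow3\leftarrow4,\qquad 1\leftarrow2\leftarrow3\rightarrow4,\qquad 1\leftarrow2\rightarrow3\leftarrow4,
\]
with weights $\beta$, $\beta$ and $b\beta$. So $T=4+2b$. By~\eqref{unroot}, this agrees with $X_G=20e_5+10e_{32}$.

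To prove the theorem we will compute one quantity in two ways. Write $a=y_1+y_2$ and $b=y_1y_2$ for commuting variables $y_1,y_2$. Let $w(G)$ be $X_G$ evaluated at $(y_1,y_2,0,0,\dots)$; equivalently, replace $e_1$ by $a$, $e_2$ by $b$, and the other $e_n$ by $0$. Then $w$ is multiplicative over components and vanishes on graphs that are not bipartite. It equals $2b^n$ on a path or cycle with $2n$ vertices, and $ab^n$ on a path with $2n+1$ vertices. Define
\[
R(G)=\sum_{U\subseteq V\setminus\{v_0\}}w(G[U])\,g(G-U).
\]

\begin{lemma}\label{alg}
For every graph $G$ we have $R(G)=\beta T+\alpha T_2+T_1$. If $G$ is not bipartite, then $T_1=T_2=0$. If $G$ is connected and bipartite, with color classes of sizes $n_0$ and $n_1$, the first containing $v_0$, then
\[
(T_1,T_2)=\begin{cases}
(b^{n_0-1},\,0)&\text{if }n_1=n_0-1,\\
(0,\,b^{n_0-1})&\text{if }n_1=n_0,\\
(-b^{n_0},\,ab^{n_0-1})&\text{if }n_1=n_0+1.
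\end{cases}
\]
\end{lemma}

\begin{proof}
The function $R$ is linear by Lemma~\ref{lin}, so we evaluate it on $K_\pi$. Let the block of $v_0$ have size $m$. For a nonzero term, $K_\pi-U$ must be connected, so $U$ contains all the other blocks. These contribute $a^i(2b)^j$ if their sizes are $(2^j,1^i)$, and $0$ if one of them is larger. The block of $v_0$ contributes
\[
\sum_{n=0}^{m-1}\binom{m-1}{n}w(K_n)\,(m-1-n)!.
\]
This is $(m-1)!\,\beta$ for $m\ge3$, it is $\alpha$ for $m=2$, and it is $1$ for $m=1$. Lemma~\ref{lin}(a) now gives the first claim.

Next let $Z(G)$ be the sum of $y_1^{|P|}y_2^{d-|P|}$ over the sets $P\ni v_0$ such that $P$ and $V\setminus P$ are stable. This is also linear. On $K_\pi$, the block of $v_0$ contributes $y_1$, $b$ or $0$ according as $m=1$, $m=2$ or $m\ge3$. The other blocks contribute as before. Hence
\[
Z(G)=y_1T_1+bT_2.
\]
Since $1$ and $y_1$ are linearly independent over $\mathbb{Q}[a,b]$, this determines $T_1$ and $T_2$. If $G$ is not bipartite then $Z(G)=0$. In the connected bipartite case $Z(G)=y_1^{n_0}y_2^{n_1}$, which in the three listed cases is $y_1b^{n_0-1}$, $b^{n_0}$ and $(a-y_1)b^{n_0}$.
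\end{proof}

\begin{lemma}\label{comb}
Let $G$ be connected and claw-free with $d\ge2$. Then every fence with $p=q-1$ has $r\ge1$, and
\[
R(G)=\sum_{D\in\cB(G,v_0)}\omega(D).
\]
\end{lemma}

\begin{proof}
Suppose that a fence $C$ has $p=q-1$ and $r=0$. Its vertices in $L_2$ are stray sinks, so they have no neighbors in $G$ outside $C$. Each of its vertices in $L_1$ is adjacent to two of these, so a neighbor outside $C$ would complete a claw. Then $C$ is a component of $G$ not containing $v_0$, which is impossible.

For the formula, we first split $w$ unevenly between the two colorings of each component. Given disjoint stable sets $P$ and $Q$, let $\nu(P,Q)$ be a product over the components of $G[P\cup Q]$. A component with $n$ vertices in $Q$ contributes
\[
\alpha b^n,\qquad b^n,\qquad\text{or}\qquad -b^{n-1}
\]
according as it has $n+1$, $n$, or $n-1$ vertices in $P$. The two colorings of a path with $2n+1$ vertices contribute $\alpha b^n-b^n=ab^n$. Those of a path or cycle with $2n$ vertices contribute $2b^n$. Thus $w(G[U])$ is the sum of $\nu(P,Q)$ over the splittings $U=P\uplus Q$ into stable sets.

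Also, $g(G-U)$ counts the acyclic orientations of $H-U$ in which every sink is adjacent to $v_0$. Extend such an orientation to $D\in\cA(H)$ by directing the edges at $P$ away from $P$, and the remaining edges at $Q$ away from $Q$. A vertex outside $U$ is a sink after the extension exactly when it was one before. Therefore
\begin{equation}\label{DPQ}
R(G)=\sum_{D\in\cA(H)}\ \sum_{P,Q}\nu(P,Q),
\end{equation}
where $P\subseteq L_1$, $Q$ is a set of sources of $D-P$, and $P\cup Q$ contains all the stray sinks of $D$. Since $P\cup Q\subseteq L_1\cup L_2$, only orientations in $\cB(G,v_0)$ contribute. The inner sum then factors over the fences of $D$.

Fix a fence $C$. To choose $P$ and $Q$ on $C$, first choose $Q_2=Q\cap L_2\cap C$, which may be any subset of $L_2\cap C$ containing the $k$ stray sinks. The neighbors of $Q_2$ in $L_1$ must go into $P$. Each other vertex of $L_1\cap C$ may go into $P$, into $Q$, or into neither, and if chosen it is isolated in $G[P\cup Q]$. Its total contribution is $\alpha-1+1=\alpha$, the same as that of an isolated vertex of $P$. So $Q_2$ contributes $\nu(L_1\cap C,Q_2)$.

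Suppose that a component of $G[(L_1\cap C)\cup Q_2]$ has more vertices in $Q_2$ than in $L_1$. It is then a path with both ends in $L_2$. All neighbors of these ends in $C$ lie in $L_1$, so the component is the whole of $C$. This happens only when $p=q-1$ and $|Q_2|=q$, and the contribution is then $-b^{q-1}$. In every other case, each component contributes $b$ for each of its vertices in $Q_2$, and $\alpha$ if it has an extra vertex in $L_1$. The contribution of $Q_2$ is then $\alpha^{p-|Q_2|}b^{|Q_2|}$.

If $p\ge q$, the sum over $Q_2$ is therefore
\[
\sum_{l=0}^r\binom rl\alpha^{p-k-l}b^{k+l}=\alpha^{p-q}b^k\beta^r=\omega(C).
\]
If $p=q-1$, we replace the term $l=r$ by $-b^{q-1}$. Since $\alpha=\beta-b$ and $r\ge1$, this gives
\[
b^k\left(\frac{\beta^r-b^r}{\beta-b}-b^{r-1}\right)=\omega(C).
\]
So the inner sum in~\eqref{DPQ} is $\omega(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fence}]
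Suppose that $D$ is degenerate. A source of $D-L_1-L_2$ would receive an arc from $L_2$, whose vertices are sinks. So $H$ has vertex set $L_1\cup L_2$. No vertex of $L_2$ is adjacent to $v_0$, and hence $G$ is bipartite with color classes $L_2\cup\{v_0\}$ and $L_1$. For nonbipartite $G$ the theorem now follows from Lemmas~\ref{alg} and~\ref{comb}.

If $G$ is bipartite, it is a path or an even cycle. There is exactly one degenerate orientation $D_0$, in which all arcs point into the color class of $v_0$. Its fences have $r=0$, so they have $p\ge q$ by Lemma~\ref{comb}. In the notation of Lemma~\ref{alg}, we get $\omega(D_0)=\alpha^{n_1-n_0+1}b^{n_0-1}$. This equals $\alpha T_2+T_1$ when $n_1\le n_0$. When $n_1=n_0+1$, it exceeds $\alpha T_2+T_1$ by
\[
\alpha^2b^{n_0-1}-\alpha ab^{n_0-1}+b^{n_0}=\beta b^{n_0-1}=\beta\delta.
\]
The two lemmas again give the result.
\end{proof}

We can now deduce the ``if'' directions of Theorem~\ref{main}. Let $G$ be claw-free and write $G=G_0\uplus G_1$, where $G_0$ is the component of $v_0$. By~\eqref{union},
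\[
T_m(G,v_0)=T_m(G_0,v_0)\,w(G_1),
\]
and $w(G_1)$ has nonnegative coefficients. So does $T_m(G_0,v_0)$, by Theorem~\ref{fence} for $m\ge3$ and by Lemma~\ref{alg} for $m=2$. For $m=1$ we need only the monomials not involving $b$, and these are nonnegative by Lemma~\ref{alg}. This proves sufficiency in (a). For (b), take $m=\lambda_1$ and $\mu=(\lambda_2,\lambda_3,\dots)$ in~\eqref{unroot}.

\section{Negative Coefficients}\label{secneg}

We turn to the ``only if'' directions of Theorem~\ref{main}. As in~\cite{Kr}, it suffices to treat partitions with two parts and then add complete components. Our examples have few or no splittings into two connected pieces of the required sizes, a familiar source of negative coefficients; compare~\cite{DFW}.

\begin{lemma}\label{two}
If $d=m+r$ with $m,r\ge1$, then
\[
c_{m,(r)}(G,v_0)=r\sum_S g(G[S])\,g(G-S)-g(G),
\]
summed over the sets $S$ of size $m$ containing $v_0$.
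\end{lemma}

\begin{proof}
The right side is linear, so we evaluate it on $K_\pi$. If $\pi$ has one block, the value is
\[
r\binom{d-1}{m-1}(m-1)!\,(r-1)!-(d-1)!=0.
\]
Otherwise $g(K_\pi)=0$, and a term of the sum is nonzero only when $S$ and $V\setminus S$ are the blocks of $\pi$. In that case the value is $(m-1)!\,r!$. Now apply Lemma~\ref{lin}(a).
\end{proof}

\begin{lemma}\label{neg}
If $m\ge r\ge3$, there is a claw-free graph $G$ with $c_{(m,r)}(G)<0$.
\end{lemma}

\begin{proof}
Take $k$ disjoint paths, called \emph{legs}, and join one end of each to form a clique. The \emph{size} of a leg is its number of vertices. The resulting graph $G$ is claw-free. Adding a pendant vertex does not change $g$, so $g(G)=(k-1)!$.

We will use legs of sizes less than $r$, with total size $d=m+r$. A connected set that meets a leg but avoids its clique vertex lies inside that leg. Hence, if $V$ is split into connected sets of sizes $m$ and $r$, both sets are unions of legs. By Lemma~\ref{two} and~\eqref{unroot}, the coefficient $c_{(m,r)}(G)$ has the same sign as
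\begin{equation}\label{sign}
mr\sum_J(|J|-1)!\,(k-|J|-1)!-d\,(k-1)!,
\end{equation}
where $J$ runs over the sets of legs of total size $r$.

Write $d=u(r-1)+z$ with $0\le z\le r-2$. If $z\ne1$, use $u$ legs of size $r-1$, together with one of size $z$ if $z>0$. There is no set $J$, so~\eqref{sign} is negative. If $z=1$, then $u\ge3$ because $d\ge2r$, and there are three cases.

If $r\ge5$, use $u-2$ legs of size $r-1$, two of size $r-2$, and one of size $3$. Any two legs have total size greater than $r$, so again there is no $J$.

If $r=4$, use $u-1$ legs of size $3$ and two of size $2$. There is exactly one $J$, and $k=u+1\ge4$. So~\eqref{sign} equals $(k-3)!\,\bigl(4m-d(k-1)(k-2)\bigr)<0$.

If $r=3$, use $u$ legs of size $2$ and one of size $1$. There are $u$ sets $J$, each with two legs. Since $m=2(u-1)$ and $d\ge7$, the value of~\eqref{sign} is $(6-d)\,u!<0$.
\end{proof}

For instance, $m=r=3$ gives the net, with $c_{(3,3)}=-6$.

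We now finish the proof of Theorem~\ref{main}. Suppose that $\lambda_2\ge3$. Take the graph of Lemma~\ref{neg} for $(\lambda_1,\lambda_2)$ and add complete components of sizes $\lambda_3,\lambda_4,\dots$. Since $X_{K_n}=n!\,e_n$, the resulting claw-free graph has $c_\lambda<0$. This proves (b).

For (a), suppose that $r=\mu_1>\min\{m,2\}$. If $r>m$, let $G$ be the path with $m+r$ vertices and let $v_0$ be its $(m+1)$st vertex. Neither end segment with $m$ vertices contains $v_0$, so $c_{m,(r)}(G,v_0)=-1$ by Lemma~\ref{two}. If $3\le r\le m$, then by~\eqref{unroot} the graph of Lemma~\ref{neg} has a vertex $v_0$ with $c_{m,(r)}(G,v_0)<0$. In either case, add complete components of sizes $\mu_2,\mu_3,\dots$ and apply~\eqref{union}. \qed

\section{Narayana Weights}

It remains to prove Theorem~\ref{gamma}. Set
\[
\sigma=s+t,\qquad\tau=st,\qquad\xi=(s-1)(t-1)=1-\sigma+\tau .
\]
We will give each acyclic orientation a new weight, visibly positive in $\sigma$ and $\tau$, without changing the total.

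Let $\epsilon_0=1$ and $\eta_0=\sigma$, and for $k\ge1$ define
\[
\epsilon_k=\sum_{j=1}^k\frac1k\binom kj\binom k{j-1}\tau^j,\qquad
\zeta_k=\sum_{j=1}^k\binom kj\binom{k-1}{j-1}\tau^j,\qquad
\eta_k=\sigma\epsilon_k+2\sum_{i=1}^k\epsilon_i\epsilon_{k-i}.
\]
The $\epsilon_k$ are the Narayana polynomials, and all three families have nonnegative integer coefficients. For disjoint stable sets $P,Q$ in a claw-free graph $G$, let $\gamma(P,Q)$ be the product, over the components of $G[P\cup Q]$, of the following weights.
\begin{center}
\begin{tabular}{lccc}
component & vertices in $P$ & vertices in $Q$ & weight\\ \hline
path & $k$ & $k$ & $\epsilon_k$\\
cycle & $k$ & $k$ & $\zeta_k$\\
path & $k+1$ & $k$ & $\eta_k$\\
path & $k$ & $k+1$ & $0$
\end{tabular}
\end{center}

\begin{theorem}\label{nar}
If $G$ is claw-free and has no isolated vertices, then
\[
F_G(s,t)=\sum_{D\in\cA(G)}\gamma(\Si D,\So D).
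\]
\end{theorem}

As an example, consider the $14$ acyclic orientations of the four-cycle. Two of them alternate, and have weight $\zeta_2=2\tau+\tau^2$. In eight of them the unique sink and source are adjacent, and the weight is $\epsilon_1=\tau$. The other four have weight $0$. The total is $12\tau+2\tau^2$, as it should be.

\begin{proof}
Define
\[
\hat\gamma(P,Q)=\sum_{P'\subseteq P,\ Q'\subseteq Q}(-1)^{|P\setminus P'|+|Q\setminus Q'|}\gamma(P',Q').
\]
By M\"obius inversion, $\gamma(\Si D,\So D)$ is the sum of $\hat\gamma(P,Q)$ over $P\subseteq\Si D$ and $Q\subseteq\So D$. Counting as in the proof of~\eqref{ie}, we get
\[
\sum_{D\in\cA(G)}\gamma(\Si D,\So D)=\sum_{P,Q}\hat\gamma(P,Q)\,|\cA(G-P-Q)|.
\]
In view of~\eqref{ie}, it is enough to show for each $U\subseteq V$ that
\begin{equation}\label{local}
\sum_{P\uplus Q=U}\hat\gamma(P,Q)=\sum_{P\uplus Q=U}(t-1)^{|P|}(s-1)^{|Q|},
\end{equation}
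where $P$ and $Q$ are stable. Both sides are multiplicative over the components of $G[U]$, and both vanish unless it is bipartite. So we may assume that $G[U]$ is a path or an even cycle.

The right side of~\eqref{local} is then $2\xi^k$ if $|U|=2k$, and $(\sigma-2)\xi^k$ if $|U|=2k+1$. The left side is a sum over configurations, each consisting of one of the two proper colorings and a set of deleted vertices. A deleted vertex has weight $-1$, and each remaining component has the weight in the table.

We evaluate this sum with generating functions. Let $E$ be the power series in $z$ determined by
\[
E=1+\frac{\tau z^2E}{1-z^2E}.
\]
Then $y=z^2E$ satisfies $y=z^2\phi(y)$, where $\phi(y)=1+\tau y/(1-y)$. For $k\ge1$, Lagrange inversion gives
\[
[z^{2k}]E=\frac1{k+1}[y^k]\phi(y)^{k+1}=\epsilon_k,\qquad
[z^{2k}]\log E=\frac1k[y^k]\phi(y)^k=\frac{\zeta_k}k .
\]
Consequently
\[
M:=\sum_{k\ge0}\eta_kz^{2k+1}=zE(\sigma+2E-2),\qquad \frac{zE'}E=2\sum_{k\ge1}\zeta_kz^{2k}.
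\]
Consider the matrices
\[
\Omega=\begin{pmatrix}E&M\\0&E\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
with rows and columns indexed by the colors $P,Q$ in that order. The matrix $\Omega$ enumerates runs of undeleted vertices along a path, the empty run included. Its row index is the color at which the run starts, and its column index is the color of the next position. A deleted vertex is represented by $-zJ$. The equation for $E$ can be written as $z^2E^2=(1+z^2-\tau z^2)E-1$, and so
\begin{equation}\label{det}
\det(I+zJ\Omega)=1+zM-z^2E^2=1+(\sigma-2)z^2E+z^2E^2=E\,(1-\xi z^2).
\end{equation}

On a path, runs alternate with single deleted vertices. The generating function for the left side of~\eqref{local} is therefore the sum of the entries of
\[
\Omega(I+zJ\Omega)^{-1}=\frac1{E\,(1-\xi z^2)}\begin{pmatrix}E&M-zE^2\\-zE^2&E\end{pmatrix}.
\]
This sum is $(2+(\sigma-2)z)/(1-\xi z^2)$, which proves~\eqref{local} for paths.

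Now take a cycle with $n=2k$ vertices. For $l\ge1$, the configurations with $l$ deleted vertices, one of which is a specified vertex, have total weight $[z^n]\tr\bigl((-zJ\Omega)^l\bigr)$. By rotation, all configurations with $l$ deleted vertices have $n/l$ times this weight. Summing over $l$ and using~\eqref{det}, we obtain
\[
-[z^n]\;z\frac{d}{dz}\log\det(I+zJ\Omega)=2\xi^k-2\zeta_k .
\]
The two configurations with nothing deleted add $2\zeta_k$. This proves~\eqref{local} for cycles.
\end{proof}

Theorem~\ref{gamma}(a) follows at once. For (b), an isolated vertex only multiplies $X_G$ by $e_1$, so we may assume that there are none. Write $F_G=\sum\gamma_{i,j}\sigma^i\tau^j$, where the integers $\gamma_{i,j}\ge0$ are given by Theorem~\ref{nar}. Expanding in powers of $\sigma-1$ and comparing with Corollary~\ref{twocol}, we find that for $p\ge q$
\[
\sum_{\lambda'_1=p,\ \lambda'_2=q}c_\lambda(G)=\sum_i\binom{i}{p-q}\gamma_{i,q}\ge0.
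\]
For $p<q$ the sum is empty. This completes the proof of Theorem~\ref{gamma}. \qed

\medskip

Theorem~\ref{gamma} is sharp in two senses. The claw has
\[
X_G=e_{211}-2e_{22}+5e_{31}+4e_4,\qquad F_G=\sigma^2\tau+3\sigma\tau-2\tau^2,
\]
so both parts fail for it. Also, a third column cannot be prescribed in part (b): the only partition of $6$ with $\lambda'_1=\lambda'_2=\lambda'_3=2$ is $(3,3)$, and its coefficient is negative for the net. The claw, together with Theorems~\ref{main} and~\ref{gamma}, gives the following characterization.

\begin{corollary}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item[(a)] $G$ is claw-free.
\item[(b)] Every induced subgraph of $G$ has $c_\lambda\ge0$ whenever $\lambda_2\le2$.
\item[(c)] For every induced subgraph of $G$, each sum of the $c_\lambda$ with $\lambda'_1$ and $\lambda'_2$ prescribed is nonnegative.
\end{enumerate}
\end{corollary}

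Theorem~\ref{gamma}(b) also implies the recent result of Bayer, Castellano and Celano~\cite{BCC} that a claw-free graph has nonnegative Schur coefficients at the shapes with $\lambda_3\le1$. To see this, put $s=1+y_1$ and $t=1+y_2$. By Corollary~\ref{twocol}, $F_G$ is then the image of $X_G$ under the hook Schur specialization with variables $(y_1,y_2\,|\,1)$. By~\cite{BR}, this sends $s_\lambda$ to $0$ if $\lambda_3\ge2$, and to $st\,s_{(\lambda_1-1,\lambda_2-1)}(y_1,y_2)$ if $\lambda_3\le1\le\lambda_2$. If $G$ has an edge, then neither $s_{(d)}$ nor $e_{(1^d)}$ occurs in $X_G$. So $F_G/st$ is a polynomial in $y_1+y_2$ and $y_1y_2$ with nonnegative coefficients, and it is therefore Schur positive. For an edgeless graph the claim is clear.

We end with a question that we have not been able to settle. If $G$ has no induced claw or net, is $c_{m,\mu}(G,v_0)\ge0$ whenever $\mu_1\le m$? The paths of Section~\ref{secneg} show that this condition on $\mu$ is needed. By~\eqref{unroot}, a positive answer would refine the theorem of~\cite{PP} one vertex at a time.

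\begin{thebibliography}{99}

\bibitem{AWW} F. Aliniaeifard, V. Wang and S. van Willigenburg, The chromatic symmetric function of a graph centred at a vertex, arXiv:2108.04850.

\bibitem{BCC} Bayer, Castellano and Celano, Some positive Schur coefficients of claw-free graphs, arXiv:2612.27462.

\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} 64 (1987), 118--175.

\bibitem{BN} O. Bernardi and P. Nadeau, Combinatorial reciprocity for the chromatic polynomial and the chromatic symmetric function, \emph{Discrete Math.} 343 (2020), 111989.

\bibitem{CZ} L. Crew and Y. Zhang, $e$-basis coefficients of chromatic symmetric functions, arXiv:2210.03803.

\bibitem{DFW} S. Dahlberg, A. Foley and S. van Willigenburg, Resolving Stanley's $e$-positivity of claw-contractible-free graphs, arXiv:1703.05770.

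\bibitem{GS} D. D. Gebhard and B. E. Sagan, Sinks in acyclic orientations of graphs, \emph{J. Combin. Theory Ser. B} 80 (2000), 130--146; arXiv:math/9907078.

\bibitem{GS2} D. D. Gebhard and B. E. Sagan, A chromatic symmetric function in noncommuting variables, \emph{J. Algebraic Combin.} 13 (2001), 227--255.

\bibitem{Ge} I. M. Gessel, Counting acyclic digraphs by sources and sinks, \emph{Discrete Math.} 160 (1996), 253--258.

\bibitem{GZ} C. Greene and T. Zaslavsky, On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs, \emph{Trans. Amer. Math. Soc.} 280 (1983), 97--126.

\bibitem{Hi} T. Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{Hw} B.-H. Hwang, Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions, arXiv:2208.09857.

\bibitem{HJLOY} B.-H. Hwang, W.-S. Jung, K.-J. Lee, J. Oh and S.-H. Yu, Acyclic orientation polynomials and the sink theorem for chromatic symmetric functions, arXiv:1910.10920.

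\bibitem{Kr} N. Kravitz, $e$-positive partitions for chromatic symmetric functions, arXiv:2606.10176.

\bibitem{PP} A. Prabha and Y. Pattekar, Chromatic symmetric functions of claw-free, net-free graphs, arXiv:2612.37998.

\bibitem{St73} R. P. Stanley, Acyclic orientations of graphs, \emph{Discrete Math.} 5 (1973), 171--178.

\bibitem{St95} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{St98} R. P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{Va} A. Vailaya, Proper circular arc graphs are $e$-positive, arXiv:2609.33124.

\end{thebibliography}

\end{document}
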